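# Optimal Travel and Low Communication for Top-k Selection in Branch-and-Bound Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much movement is needed to find the $k$ smallest nodes of a heap-ordered tree that is generated on demand, which is the task at the core of best-first branch-and-bound. Let $h$ be the height of the tree formed by these nodes. We first consider one processor that has to walk along the edges, a problem posed by Karp, Saks and Wigderson in 1986. We show that its deterministic complexity is $\Theta(k\log h)$ moves, and thus $\Theta(k\log k)$ in the worst case. The best published algorithm is randomized and makes $O(k\log^3k)$ moves. We then show that $p$ processors can solve the problem with the optimal $O(k/p+h)$ node expansions each, while each communicates only $O(h)$ words, independently of $k$. This is within a factor $O(\log k)$ of optimal.

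## 1 Introduction

The cost of a search depends on how far data has to move as well as on how many objects are inspected. Hübschle-Schneider, Sanders and Müller [7] showed that many top-$k$ problems can be solved while each processing element (PE) communicates much less than it stores. One of their motivating applications is best-first branch-and-bound. Their priority queue keeps nodes on the PE that generated them, so the promising nodes may all end up on one PE. They suggest randomized migration as a remedy and leave its analysis open. The underlying question is whether best-first search can have linear speedup and little communication at the same time.

We consider this question together with its older sequential counterpart. The input is a binary tree whose keys increase along every downward path, and a node can only be generated from its parent. We want the $k$ smallest nodes. They form a tree with $h$ levels. The difficulty is that a key does not reveal its rank. Strict best-first order wastes no work but may change location at every step. Staying in one place avoids movement but may waste all the work done there.

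In the sequential version, introduced by Karp, Saks and Wigderson [9] and now called *explorable heap selection*, a single walker pays for every edge it crosses. This models a solver that updates its state incrementally. Karp et al. achieved $k\cdot2^{O(\sqrt{\log k})}$ moves. Borst, Dadush, Huiberts and Kashaev [4] achieved $O(k\log^3k)$ expected moves with randomization. They stressed that the problem is hard even with unlimited memory, and asked whether a superlinear lower bound holds in that case. Section 4 gives a deterministic walker that makes $O(k\log k)$ moves. It takes a risk in a subtree only when failure would finish off proportionally many nodes of the output. Each node can be finished off only once, so losses do not accumulate over the levels of recursion.

In Section 5 we cut the heap into *tasks*. A task represents a prescribed amount of best-first work, yet it is described by a constant number of words. As a first application, the travel bound drops to $O(k\log h)$.

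In Section 6 we let $p$ PEs exchange tasks instead of nodes. This keeps the optimal $O(k/p+h)$ expansions per PE of Karp and Zhang [10] and reduces the communication volume per PE from about $k/p$ to $O(h)$. It answers the question above affirmatively, by a different method than the one suggested in [7].

Section 7 contains the lower bounds. Every deterministic walker needs $\Omega(k\log h)$ moves, regardless of memory, for all $h$ between $2\log k$ and $k$. This answers the question of [4] for deterministic algorithms. Moreover, linear speedup requires $\Omega(h/\log k)$ messages per PE. Table 1 summarizes the results.

**Table 1.** Main results. The algorithms of [4, 9] use polylogarithmic memory, whereas our walker may use linear memory.

| Problem | old | new |
|---|---|---|
| Travel, upper bound | $k\,2^{O(\sqrt{\log k})}$ deterministic [9]; $O(k\log^3k)$ randomized [4] | $O(k\log h)$ deterministic |
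| Travel, lower bound for unlimited memory | $\Omega(k)$ | $\Omega(k\log h)$ deterministic |
| Words per PE, with $O(k/p+h)$ expansions | $O(k/p+h)$ [10] | $O(h)$ |
| Messages per PE needed for linear speedup | – | $\Omega(h/\log k)$ |

## 2 Preliminaries

A *heap* is an infinite complete binary tree with distinct real keys that increase from parent to child. Finite trees are padded with dummy nodes whose keys exceed all others. We write $T_v$ for the subtree rooted at $v$. Let $k\ge2$ and let $\tau$ be the $k$-th smallest key. A node is *good* if its key is at most $\tau$, and *bad* otherwise. The good nodes form a tree with $h$ levels, so $\log k\le h\le k$. Logarithms are binary.

**Walkers.** A walker starts at the root and sees the key of the node it stands on. In one *move* it goes to the parent or to a child. It may remember everything it has seen, and it has to output $\tau$.

**Parallel machine.** As in [7], there are $p$ single-ported PEs, and a message of $m$ words takes time $\alpha+\beta m$. Messages to a busy PE wait. A node is represented by a *handle* of $O(1)$ words, and initially only the handle of the root is available. A PE holding a handle can *expand* the node in time $\gamma$, which yields the handles and keys of its children. The *bottleneck volume* is the largest number of words sent or received by one PE. Following [10], running times count expansions and communication. Our other local work is logarithmic per node or task handled.

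**Collective communication.** Broadcasts, reductions and prefix sums of $O(1)$ words can be computed along a binary tree of PEs. They take time $O((\alpha+\beta)\log p)$ and $O(1)$ words per PE.

**Balls into bins.** If $b$ balls are thrown independently and uniformly into $p\ge2$ bins, the expected maximum load is $O(b/p+\log p)$, by Chernoff bounds.

## 3 More Related Work

**Selection from heaps.** When jumps are free, Frederickson [5] selects in time $O(k)$ by grouping nodes into clans. Kaplan et al. [8] give a simpler algorithm based on soft heaps. Our tasks are modeled on clans. What we add is that a task has a constant-size description from which its content can be regenerated. The splitting rule that achieves this is the usual decomposition of a tree into clusters with two boundary nodes (see, e.g., [1]).

**Walkers.** Testing a threshold by a truncated depth-first search is the basic tool of both [9] and [4], and we use it too. Borst et al. also prove that a walker with $s$ words of memory needs $\Omega(k\log_sk)$ moves. That bound says nothing beyond $\Omega(k)$ when memory is linear.

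**Parallel search.** The algorithms of Karp and Zhang [10] and of Sanders [12] send generated nodes to random PEs. Our division of rounds into busy ones and ones that advance in depth follows their analyses. Herley et al. [6] parallelize Frederickson's algorithm deterministically. Pietracaprina et al. [11] use constant space per PE, at the price of time $O((k/p+h\log p\log k)h\log^2k)$. For divide-and-conquer computations, where every generated node is needed, communication proportional to $ph$ is known to suffice [3, 13]. We know of no earlier bound of this kind for best-first search.

## 4 Selection with Little Travel

### 4.1 The Algorithm

The walker maintains a finite set of *committed* nodes, which contains the parent of each of its members. The *frontier* consists of the uncommitted children of committed nodes. Initially nothing is committed and the frontier is the root alone. Committed and frontier nodes are called *known*, and their keys are stored.

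For a known node $u$, let $\mu(u)$ be the smallest key of an uncommitted node in $T_u$. This is the key of a frontier node, so the walker knows it. For a known node $v$ and a threshold $t$, define

$$A(v,t)=\{u\in T_v: u\text{ known},\ \mu(u)<t\},$$

$$N(v,t)=\{u\in T_v: u\text{ uncommitted},\ \mathrm{key}(u)<t\}.$$

Thus $N(v,t)$ is the work that remains below $t$, and $A(v,t)$ consists of the paths leading to it. We use three simple properties.

- **(P1)** The value $\mu(u)$ is at least $\mathrm{key}(u)$. It never decreases over time or along a downward path. The set $A(v,t)$ is empty or a tree with root $v$.
- **(P2)** A node can join $A(v,t)$ only at the moment it becomes known. So $q$ commits add at most $2q$ nodes, and a node that has left never returns.
- **(P3)** A depth-first search from $v$, stopped at the $q$-th node of $N(v,t)$, decides whether $|N(v,t)|<q$. It makes $O(|A(v,t)|+q)$ moves. If the answer is yes, it has found all of $N(v,t)$ and can commit it. If the answer is no, we forget what it saw.

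Algorithm 1 commits up to $q$ nodes of $N(v,t)$. It starts and ends at $v$. Its precondition is that $|A(v,t)|\le m$ and that the integer *quota* $q$ satisfies $1\le q\le m/32$.

```
Procedure advance(v, t, m, q)
  if |N(v,t)| < q then commit all of N(v,t); return            -- short call
  if m < 128 then                                              -- base case
      repeat q times: commit the smallest frontier node of T_v
      return
  while fewer than q nodes have been committed during this call do
      A := A(v,t)
      if |A| <= 7m/8 then sub(v,t)
      else
          t' := the (floor(7m/8)+1)-th smallest value mu(u), u in A,
                counted with multiplicity
          B  := { u in A : mu(u) <= t' }
          w  := a deepest node with |A ∩ T_w| >= m/4
          sub(v,t')                                   -- lower the threshold
          if that call was short then sub(w,t)        -- narrow the subtree
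```

**Algorithm 1.** Here `sub(x,y)` walks to $x$, calls $\mathsf{advance}(x,\,y,\,7m/8,\,\min(q-c,\lfloor 7m/256\rfloor))$, and walks back to $v$. The number $c$ counts the nodes committed so far during the current call. A call is *short* if it returns in the first line, and *long* otherwise.

The procedure can shrink its problem in two ways. Lowering the threshold is safe, because it only gives priority to smaller keys. Narrowing the search to $T_w$ is risky, because $T_w$ may run out of good nodes. We narrow only after a short call has shown that there is enough to gain from that outcome. The set $B$ is used only in the analysis.

To select, we call $\mathsf{advance}(\text{root},\infty,64k,2k)$ and output the $k$-th smallest committed key.

**Theorem 1.** *Algorithm 1 finds the $k$ smallest nodes of any heap with $O(k\log k)$ moves. It is deterministic and only compares keys.*

### 4.2 Analysis

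**Lemma 2.** *If a call satisfies the precondition, then so do its subcalls, and it commits only nodes of $N(v,t)$. A long call commits exactly $q$ nodes, and its loop has at most three iterations.*

**Proof.** We use induction on the height of the recursion. The claims are clear for short calls and for the base case. Consider a long call with $m\ge128$. By (P2), at most

$$m+2q\le 17m/16 \tag{1}$$

nodes ever belong to $A(v,t)$ during the call.

The quota of a subcall is at most $(7m/8)/32$. It is at least 1, because $c<q$ at the start of an iteration and a short subcall commits less than its quota. By the choice of $t'$ we have $t'<t$ and $|A(v,t')|\le7m/8$. By the choice of $w$ we have $|A\cap T_w|<m/2+1$. So when `sub(w,t)` starts, $|A(w,t)|<m/2+1+2q\le7m/8$. Hence all preconditions hold, all committed nodes come from $N(v,t)$, and $c$ never exceeds $q$.

Throughout the call, $|N(v,t)|\ge q-c$, so `sub(v,t)` is always long. Therefore every iteration either contains a long subcall or ends with a short call `sub(w,t)`.

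A long subcall either completes the quota or commits $\lfloor7m/256\rfloor\ge m/64\ge q/2$ nodes. So at most two iterations are of the first kind. After an iteration of the second kind, the at least $m/4$ nodes of $A\cap T_w$ have left $A(v,t)$ for good. By (1), $|A(v,t)|\le13m/16$ from then on, and the else-branch is not entered again. ∎

**Lemma 3.** *The initial call makes $O(k\log k)$ moves.*

**Proof.** A long call makes $O(m)$ moves outside its long subcalls. Indeed, it performs one search, at most six short subcalls, and at most three trips to a node $w\in A$. In the base case it performs at most three trips within $A(v,t)$ instead.

At recursion depth $i$ the size parameter is $m_i=(7/8)^i\,64k$, so there are $O(\log k)$ depths. Let $n_i$ be the number of long calls at depth $i$. For $i\ge1$, such a call is of one of two kinds.

- Its quota is $\lfloor m_i/32\rfloor\ge m_i/64$. Calls at the same depth commit disjoint sets, and $2k$ nodes are committed in total. So there are at most $128k/m_i$ such calls.
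- Its quota is smaller. Then it completes the quota of its caller, so there are at most $n_{i-1}$ such calls.

Thus $n_im_i\le128k+\frac78n_{i-1}m_{i-1}$. Since $n_0m_0=64k$, it follows that $n_im_i\le1024k$ for all $i$. ∎

**Lemma 4.** *When the initial call returns, all good nodes are committed.*

**Proof.** Call a known node $u$ *live* if $\mu(u)\le\tau$. By (P1), live nodes are good, and a node that stops being live never becomes live again. Suppose for a contradiction that the root is live at the end. Then more than $k$ of the $2k$ committed nodes are bad.

Call an invocation of $\mathsf{advance}$ *fatal* if its first argument is not live when it returns. Nodes are committed only by short calls and in the base case. If a short call commits a bad node, then $t>\tau$, and afterwards $\mu(v)\ge t$. If the base case commits a bad node, then $\mu(v)>\tau$ already. Both calls are fatal. So every bad commit happens within an *outermost* fatal call, meaning one that is not nested in another fatal call.

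Consider an outermost fatal call. It is not the initial call, so it has a caller, with parameters $v,t,m,q$. The caller is not fatal, so $v$ is live throughout. The fatal call must therefore be `sub(w,t)`. It was preceded by a short call `sub(v,t')`, after which $t'\le\mu(v)\le\tau$. Hence *all nodes of $B$ were live at the start of this iteration*. At its end, no node of $T_w$ is live.

We have $|B|>7m/8$, and $|A|\le17m/16$ by (1). Therefore

$$|B\cap T_w|\ \ge\ |A\cap T_w|-|A\setminus B|\ >\ \frac m4-\frac{3m}{16}\ =\ \frac m{16}.$$

So more than $m/16$ good nodes stop being live during the iteration, while the fatal call commits fewer than $m/32$ nodes.

The iteration consists of one short call and the fatal call itself. Iterations belonging to different outermost fatal calls are therefore disjoint in time. Each of the $k$ good nodes stops being live at most once. So at most $k/2$ bad nodes are committed, a contradiction. ∎

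Lemmas 2–4 prove Theorem 1. The internal work is also $O(k\log k)$, with $O(k)$ words of memory. To see this, store $\mu(u)$ at each known node and refresh it whenever the walker ascends to $u$. Then $A$, $t'$ and $w$ can be computed in time $O(m)$, using linear-time selection [2] for $t'$.

## 5 Coarsening a Heap

### 5.1 Tasks

Fix an integer *grain* $s\ge1$. A *task* is a triple $(r,z,t)$.

- The node $r$ is its *root*.
- The *hole* $z$ is a proper descendant of $r$, or is absent. The *region* of the task is the infinite set $R=T_r\setminus T_z$, or $R=T_r$ if there is no hole.
- The *key* $t$ of the task is the key of a node in $R$.

Nodes of $R$ with key below $t$ are *old*, and the others are *new*. A task is *valid* if it has at most $s$ old nodes and all proper ancestors of $z$ in $R$ are old. It is *good* if $t\le\tau$. The initial task consists of the root of the heap, no hole, and the key of the root. It is valid and good.

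We *process* a valid task in three steps.

1. Compute the set $S$ consisting of the old nodes and the $s$ smallest new nodes. *Report* those $s$ new nodes. The set $S$ is a tree with root $r$ and at most $2s$ nodes.
2. Choose a centroid $c$ of $S$, so that every component of $S\setminus\{c\}$ has at most $s$ nodes. Let $Q$ consist of $r$, $c$ and, if there is a hole, the lowest common ancestor of $c$ and $z$. Note that $Q\subseteq S$.
3. For each connected component of $R\setminus Q$, create a *child task* with that component as its region. Its key is the smallest key in the component outside $S$.

**Lemma 5.** *Processing a valid task creates at most six valid tasks, whose keys exceed all keys in $S$ and whose roots lie strictly below $r$. It takes at most $2s$ expansions. A walker starting at $r$ can do it with $O(s\log 2s)$ moves.*

**Proof.** The top node $u$ of a component is a child of a node in $Q$, so there are at most six components. The set $Q\cup\{z\}$ is closed under taking lowest common ancestors. Hence $T_u$ contains at most one topmost node $z'$ of this set, and the component is $T_u\setminus T_{z'}$, or $T_u$ if there is no such node.

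The set $S$ consists of the smallest nodes of $R$. So the child's key exceeds all keys in $S$, and its old nodes are exactly the nodes of $S$ in its region. These are connected and avoid $c$, so there are at most $s$ of them. The proper ancestors of $z'$ in the component belong to $S$. This holds because $Q\subseteq S$ if $z'\in Q$, and by validity if $z'=z$.

Best-first search from $r$, skipping $z$, computes $S$ with $|S|$ expansions. It also finds the path to $z$ and the keys of the child tasks, since these belong to children of nodes in $S$. A walker instead treats $T_z$ as consisting of dummy nodes and applies Theorem 1 with $2s$ in place of $k$. ∎

The initial task and its descendants form the *task tree*.

**Lemma 6.** *No node is reported by two tasks, and every node $x$ is reported by a task with key at most $\mathrm{key}(x)$. The good tasks form a top part of the task tree with at most $h$ levels and at most $1+6k/s$ tasks.*

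**Proof.** The new nodes of a task are partitioned into the nodes it reports and the new nodes of its children. So the tasks in which $x$ is new form a path from the initial task. Their keys are at most $\mathrm{key}(x)$, and their roots are ancestors of $x$ of increasing depth. The path therefore ends, and its last task reports $x$.

Keys increase along the task tree, so the parent of a good task is good. The root of a good task is a good node, which bounds the number of levels by $h$. A task with a good child reports $s$ good nodes. There are thus at most $k/s$ such tasks, each with at most six children. ∎

Our algorithms keep the tasks that have been created but not processed in a queue. By Lemma 6, all nodes with keys below the smallest key in the queue have been reported.

### 5.2 Shallow Heaps

**Theorem 7.** *A deterministic walker can find the $k$ smallest nodes with $O(k\log h)$ moves, without knowing $h$.*

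**Proof.** Fix a grain $s$ with $2\le s\le k$. Repeatedly take the smallest task from the queue, walk to its root, process it, and walk back to the root of the heap. Stop when $k$ reported keys are below the smallest key in the queue. They then include the $k$ smallest keys of the heap.

If the smallest task in the queue is not good, all good nodes have been reported and the stopping condition holds. So only good tasks are taken. Abort if the root of a task taken lies below level $s$, which proves that $h>s$. By Lemmas 5 and 6, an attempt costs

$$(1+6k/s)\cdot O(s+s\log 2s)=O(k\log s)$$

moves. Start with $s=2$, and after each abort restart with $\min(s^2,k)$. The last grain is at most $h^2$, so the costs sum to $O(k\log h)$. ∎

## 6 Parallel Branch-and-Bound

In this section, $h$ may be any known upper bound on the number of levels of the good tree. For a 0/1 program, for example, the number of variables gives such a bound. We assume $2\le p\le k$, so $\log p\le h$.

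We choose the grain $s=\lceil k/(ph)\rceil$ and run $7h+1$ rounds. A round removes between $p$ and $2p$ smallest tasks from the queue, or all tasks if there are at most $2p$. Each PE processes at most two of them and inserts their children. Reported nodes stay on the PE that found them. A PE never receives the old nodes of a task, but regenerates them.

The queue combines the random placement of [10, 12] with the flexible-size selection of [7, Section 4.3]. Each new task is sent to a uniformly random *home* PE, which stores it in a search tree. To select from more than $2p$ tasks, mark each independently with probability $1/p$. Find the smallest marked task and its rank with two reductions, and retry unless that rank lies between $p$ and $2p$. The tasks up to this rank are numbered by a prefix sum, and number $j$ is sent to PE $\lceil j/2\rceil$.

After the last round, distributed quickselect with random pivots finds the $k$-th smallest reported key.

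**Theorem 8.** *The $k$ smallest nodes can be identified with $O(k/p+h)$ expansions per PE and expected bottleneck volume $O(h)$. The expected running time is*

$$O\big(\gamma\,(k/p+h)+(\alpha+\beta)\,h\log p\big).$$

*Each PE ends up with $O(k/p+h)$ of the selected nodes.*

**Proof.** By Lemma 6 there are at most $1+6ph$ good tasks. A round either processes at least $p$ good tasks or processes all good tasks in the queue. There are at most $6h+1$ rounds of the first kind. Consider the smallest level, in the task tree, of a good task in the queue. It never decreases, and it increases in each round of the second kind. After $h$ such rounds no good task is left. So all good nodes are reported within $7h+1$ rounds.

A round takes at most $4s$ expansions per PE. This gives $O(hs)=O(k/p+h)$ expansions and reported nodes per PE in total.

A selection attempt succeeds with probability

$$(1-1/p)^{p-1}-(1-1/p)^{2p}\ \ge\ e^{-1}-e^{-2}.$$

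So a round uses $O(1)$ collective operations in expectation.

Which tasks are created and selected depends only on the keys and the marks. Conditioned on the marks, the homes are therefore independent and uniform. A round selects at most $2p$ tasks and creates at most $12p$. In each of these two sets, the expected maximum number of tasks with the same home is $O(\log p)$. Delivering them thus takes expected time $O((\alpha+\beta)\log p)$.

Over the whole run, each PE processes and creates $O(h)$ tasks. The expected maximum number of tasks with the same home is $O(h+\log p)=O(h)$, and a home forwards each task at most once. A task has $O(1)$ words, so the volume bound follows.

Finally, $O(k+ph)$ nodes are reported. Quickselect needs $O(\log(k+ph))=O(h)$ iterations in expectation, each with $O(1)$ collective operations. ∎

In an optimization problem we look for the smallest *solution node*, and its rank $k$ is not known in advance.

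**Corollary 9.** *The smallest solution node can be found without knowing its rank $k$, with $O(k/p+h)$ expansions per PE and expected bottleneck volume $O(h\log k)$.*

**Proof.** Run the $7h+1$ rounds from scratch with $s=1,2,4,\dots$. Stop when some reported solution is smaller than every key in the queue. The best reported solution is then optimal. By the proof of Theorem 8, this happens at the latest when $s\ge k/(ph)$. The numbers of expansions form a geometric series. ∎

Using the walker of Lemma 5 to process the tasks combines both kinds of locality.

**Corollary 10.** *Suppose every PE is a walker that may also jump to a node whose handle it holds. Then $O(h)$ jumps and $O((k/p+h)\log k)$ moves per PE suffice to find the $k$ smallest nodes, with expected bottleneck volume $O(h)$.*

## 7 Lower Bounds

### 7.1 Travel

**Theorem 11.** *Let $k$ be sufficiently large and $2\log k\le h\le k$. Consider a deterministic walker that is correct on all heaps whose good nodes span at most $h$ levels. It makes $\Omega(k\log h)$ moves on some such heap, even with unlimited memory and arbitrary computation on the keys.*

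The adversary offers two distant branches at each of $\Theta(\log h)$ scales. A walker that stays too long in one branch loses its recent work there. A walker that switches in time pays for the distance.

**Proof.** Let $n=\lfloor h/2\rfloor$, and let $P$ be the smallest power of two with $Pn\ge k$. Then $P<2k/n$. The first $\log P$ levels of the heap form the *top tree*, and the $P$ subtrees below it are the *zones*. Note that $\log P+n\le h$. Put

$$d_\ell=4^\ell,\qquad b_\ell=5\cdot4^\ell,$$

and let $L=\Theta(\log h)$ be the largest integer with $b_L\le n/8$.

*Gadgets.* A gadget of order 0 is an infinite downward path. A gadget of order $\ell\ge1$ has a *fork* node at its top. Each child of the fork starts an *arm*, which is a downward path of $d_\ell$ nodes. One child of the last node of each arm is the root of a subtree called a *slot*. Each of the two slots holds a nested gadget of order $\ell-1$, initially placed at the root of the slot.

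Including nested gadgets, a fresh gadget of order $\ell$ has $f_\ell=1+2d_\ell+2f_{\ell-1}$ fork and arm nodes, where $f_0=0$. By induction, $f_\ell\le b_\ell$.

Initially, every zone has a gadget of order $L$ at its root. Gadgets will be retired and replaced. A node is *planned* if it belongs to the top tree or to a current gadget.

*Keys.* The adversary keeps some visited nodes on a stack and calls the other visited nodes *discarded*. It assigns a key to a node at the first visit.

- A planned node gets a key above all keys on the stack and below all discarded keys. It is pushed.
- Any other node gets a key above all keys assigned so far. It is discarded.

Popped nodes keep their keys and become discarded. So the stack is always sorted, and all its keys are below all discarded keys.

*Firing.* After each push, consider the current gadgets of any order $\ell\ge1$ for which the top $b_\ell$ stack nodes all lie in one of the gadget's two slots. If there are any, the one of highest order *fires*, with three effects.

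1. These $b_\ell$ nodes are popped.
2. An unvisited planned node $y$ with a visited parent is chosen below the other child of the fork.
3. The gadget and all gadgets nested in it are retired. A fresh gadget of order $\ell$ with fork $y$ takes its place in the enclosing slot or zone.

After this, if a zone has $n$ nodes on the stack, all its gadgets are retired without replacement.

These rules preserve two invariants: every visited planned node is on the stack, and the parent of a planned node is planned or on the stack. Indeed, popped nodes lie in a slot in which nothing remains planned. The node $y$ exists because the other side of the fork contains an infinite planned path, and we can take the highest unvisited ancestor of one of its unvisited nodes.

It follows that the keys are heap-ordered and that the stack contains all ancestors of its nodes. The stack has at most $n$ nodes in each zone, so it spans at most $h$ levels.

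*The stack must reach height $k$.* If the stack has fewer than $k$ nodes, we can extend it to exactly $k$ by adding unvisited nodes. We use the rest of the top tree and downward paths in the zones that still have gadgets, keeping at most $n$ stack nodes per zone. This is possible because $Pn\ge k$. The added nodes get keys between those of the stack and those of the discarded nodes. Whether or not an extension was needed, all remaining nodes get very large keys that increase with depth.

So at all times, the answers are consistent with a heap whose good nodes span at most $h$ levels. Moreover, if the stack has fewer than $k$ nodes, then $\tau$ is the key of an unvisited node and can still be varied. A correct walker can therefore stop only when the stack has at least $k$ nodes.

*Counting.* Outside the top tree, give each push the order of the gadget whose fork, arm or path contains the pushed node. Give each pop the order of the firing gadget. Fix $\ell\in\{1,\dots,L\}$.

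A node pushed with order at least $\ell$ was planned either initially or by a firing of some order $j\ge\ell$. Such a firing plans at most $b_j$ fork and arm nodes, and it pops $b_j$ nodes. So the top tree and the pushes and pops of order at least $\ell$ contribute at most $P(b_L+1)\le k/2$ to the final stack height. Pushes and pops of order below $\ell$ must contribute at least $k/2$.

An *$\ell$-visit* begins when the walker enters a slot of a current gadget of order $\ell$ for the first time since it last stood on that gadget's fork. It ends when the walker is back at the fork or the gadget is retired. Every push or pop of order below $\ell$ happens during an $\ell$-visit, and all nodes pushed during the visit lie in its slot.

If the net contribution of these pushes and pops during one visit reaches $b_\ell$, then the top $b_\ell$ stack nodes lie in the slot. The gadget or an enclosing one then fires, which ends the visit. So each $\ell$-visit contributes at most $b_\ell$, and there are at least $k/(2b_\ell)$ of them.

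Each $\ell$-visit is preceded by its own descent along an arm, which takes $d_\ell$ moves onto arm nodes of order $\ell$. Fresh gadgets occupy only unvisited nodes, so no move is counted for two different orders. The total number of moves is therefore at least

$$\sum_{\ell=1}^{L}\frac{k\,d_\ell}{2b_\ell}=\frac{kL}{10}.\qquad ∎$$

### 7.2 Communication

For this bound we strengthen the machine. In each synchronous step, every PE may expand one node and then send any number of point-to-point messages of any length. They arrive before the next step. A PE can expand or output a node only if it is the root, or if the PE obtained its handle by an expansion or in a message.

**Theorem 12.** *Let $c\ge1$, $p\ge2^{19}c^2$ and $3(\log k+1)\le h\le k$. Suppose a possibly randomized algorithm always outputs the node of rank $k$ within $ck/p$ steps when the good nodes span at most $h$ levels. Then on some such heap it sends $\Omega\big(ph/(c\log k)\big)$ messages in expectation.*

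**Proof.** Let $g=\lfloor h/(\log k+1)\rfloor-1\ge2$. Let $w$ be the largest power of two with $2gw\le k$, so $k<4gw$.

The good tree consists of $g+1$ *stages*. Each of the first $g$ stages is a complete binary tree with $w$ leaves. One of these leaves, the *exit*, is chosen independently and uniformly, and its left child is the root of the next stage. The last stage is a balanced tree holding the remaining good nodes. This gives at most $h$ levels. Keys in stage $i$ lie in $(i,i+1)$ and depend only on the position within the stage. Bad keys are larger and depend only on the position in the heap. An exit is thus revealed only by expanding it.

Fix the random bits of the algorithm. Let $\sigma_i$ be the step in which exit $i$ is first expanded, and let $\sigma_0=0$. Put

$$\Delta=\frac{16ck}{p(g-1)}\le\frac{128cw}{p}.$$

For $1\le i<g$, we exclude three events.

1. *The index is slow:* $\sigma_{i+1}-\sigma_{i-1}>\Delta$. These differences sum to at most $2ck/p$, so at most $(g-1)/8$ indices are slow.
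2. *Many PEs find exit $i$ alone.* The state after step $\sigma_{i-1}$ is independent of exit $i$. From this state, imagine running each PE for $\lfloor\Delta\rfloor$ steps without incoming messages and with no exit in stage $i$. Let $H_i$ be the number of PEs that expand the leaf chosen as exit $i$ in this run. Then $\mathbf E[H_i]\le p\Delta/w\le128c$. So $H_i>1024c$ has probability at most $1/8$.
3. *Exit $i+1$ is found early:* at most $w/2$ distinct leaves of stage $i+1$ are expanded up to step $\sigma_{i+1}$. Until the exit is hit, the order in which these leaves are expanded is independent of it. So this has probability at most $1/2$.

In expectation, at least $(g-1)/4$ indices avoid all three events. Take such an index $i$, and let $M_i$ be the number of messages sent in steps $\sigma_{i-1}+1,\dots,\sigma_{i+1}$.

A PE that expands a leaf of stage $i+1$ by step $\sigma_{i+1}$ has either received one of these messages or is counted by $H_i$. It expands at most $\Delta$ such leaves. Hence $(M_i+H_i)\Delta>w/2$, which gives

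$$M_i\ \ge\ \frac{p}{256c}-1024c\ \ge\ \frac p{512c}.$$

Each message is counted for at most two indices. The expected number of messages is therefore at least $(g-1)p/(4096c)$, and averaging yields a fixed heap with this property. ∎

## 8 Conclusions

Deterministic selection from a heap that has to be explored on foot takes $\Theta(k\log h)$ moves. On a distributed machine, the same problem can be solved with asymptotically optimal work and with communication governed by the height of the search tree instead of its size. Both algorithms rely on the fact that regenerating nodes below a known threshold is cheap.

Several questions remain. Theorem 11 uses an adaptive adversary, so it leaves open whether a randomized walker can do better on a heap that is fixed in advance. We also do not know whether $O(k\log k)$ moves are possible with polylogarithmic memory. The bound of [4] shows that at most a factor $\log\log k$ could be saved in that setting. In the parallel setting, a factor $\log k$ separates Theorems 8 and 12, and it would be useful to remove the assumption that a bound on $h$ is known.

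## References

1. S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms* 1(2), 2005.
2. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7(4), 1973.
3. R. D. Blumofe, C. E. Leiserson. Scheduling multithreaded computations by work stealing. *J. ACM* 46(5), 1999.
4. S. Borst, D. Dadush, S. Huiberts, D. Kashaev. A nearly optimal randomized algorithm for explorable heap selection. *IPCO*, 2023. arXiv:2210.05982.
5. G. N. Frederickson. An optimal algorithm for selection in a min-heap. *Inf. Comput.* 104(2), 1993.
6. K. T. Herley, A. Pietracaprina, G. Pucci. Fast deterministic parallel branch-and-bound. *Parallel Process. Lett.* 9(3), 1999.
7. L. Hübschle-Schneider, P. Sanders, I. Müller. Communication efficient algorithms for top-k selection problems. arXiv:1502.03942, 2015.
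8. H. Kaplan, L. Kozma, O. Zamir, U. Zwick. Selection from heaps, row-sorted matrices and $X+Y$ using soft heaps. *SOSA*, 2019. arXiv:1802.07041.
9. R. M. Karp, M. Saks, A. Wigderson. On a search problem related to branch-and-bound procedures. *FOCS*, 19–28, 1986.
10. R. M. Karp, Y. Zhang. Randomized parallel algorithms for backtrack search and branch-and-bound computation. *J. ACM* 40(3), 1993.
11. A. Pietracaprina, G. Pucci, F. Silvestri, F. Vandin. Space-efficient parallel algorithms for combinatorial search problems. *J. Parallel Distrib. Comput.* 76, 2015. arXiv:1306.2552.
12. P. Sanders. Randomized priority queues for fast parallel access. *J. Parallel Distrib. Comput.* 49(1), 1998.
13. I.-C. Wu, H. T. Kung. Communication complexity for parallel divide-and-conquer. *FOCS*, 1991.
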